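\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\def\F{\mathbb F}\def\Df{\mathbb D}\def\C{\mathbb C}\def\R{\mathbb R}\def\Zb{\mathbb Z}
\def\fo{\mathfrak o}\def\g{\mathfrak g}
\def\G{\mathrm G}\def\H{\mathrm H}\def\A{\mathrm A}\def\N{\mathrm N}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\Og{\mathrm O}\def\SO{\mathrm{SO}}
\def\W{\mathsf W}\def\V{\mathsf V}\def\X{\mathsf X}\def\Y{\mathsf Y}\def\Lf{\mathsf L}
\def\Ss{\mathcal S}\def\Bb{\mathcal B}\def\Nn{\mathcal N}\def\Zz{\mathcal Z}
\def\Dd{\mathcal D}\def\Tt{\mathcal T}\def\Hh{\mathcal H}
\def\t{\tilde}\def\wt{\widetilde}
\DeclareMathOperator{\Chc}{Chc}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Lef}{Lef}
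\DeclareMathOperator{\EP}{EP}

\newtheorem{thm}{\textsf{Theorem}}
\newtheorem{pro}[thm]{\textsf{Proposition}}
\newtheorem{lem}[thm]{\textsf{Lemma}}
\theoremstyle{remark}
\newtheorem{rem}{\textsf{Remark}}

\title[The p-adic Cauchy--Harish-Chandra integral]{The Cauchy--Harish-Chandra integral over a p-adic field, a character formula and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E50; secondary: 11F27, 22E35}
\keywords{Howe's correspondence, characters, orbital integrals, buildings}

\begin{document}
\maketitle

Loke and Przebinda attached an integral transform of characters to every irreducible dual pair over a p-adic field. They conjectured that it converges and yields the character of the maximal Howe quotient.

We prove that, for all such pairs, the transform converges and yields the alternating sum of the characters of the derived Howe quotients. The identity originally conjectured follows in a range slightly larger than the stable range. It fails in general, already for pairs of equal rank, of type I and of type II.

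\tableofcontents

\section{\bf Introduction.}

Over the real numbers, Przebinda \cite{P1} proposed to compute Howe's correspondence on characters by means of a kernel $\Chc$, the Cauchy--Harish-Chandra integral. Bernon and Przebinda \cite{BP} related this kernel to orbital integrals and showed that it produces invariant eigendistributions. These are the expected characters for unitary representations in the stable range, \cite{P2}, and for the discrete series of unitary groups of equal rank, \cite{Me}.

The p-adic kernel was constructed by Loke and Przebinda in \cite{LP1}. Let $\F$ be a finite extension of $\mathbb Q_p$, let $(\G,\G')$ be an irreducible dual pair in $\Sp(\W)$ over $\F$, and let $\omega$ be the smooth Weil representation of the metaplectic group $\wt\Sp(\W)$, with character $\Theta$. The main result of \cite{LP1} provides a distribution $\Chc_{\t h'}$ on $\wt\G$ for each regular element $\t h'$ of a Cartan subgroup $\wt{\H'}\subseteq\wt{\G'}$. For an irreducible genuine representation $\Pi'$ of $\wt{\G'}$ and $\Psi\in C_c^\infty(\wt\G)$ one then sets
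\begin{equation}\label{transform}
\Theta'_{\Pi'}(\Psi)=\sum_{\H'}\frac{\zeta^{-1}\,\Theta(\wt{-1})}{|W(\H')|\vol(\H'/\A')}
\int_{\H'^{\,\mathrm{reg}}}\Theta_{\Pi'}(\t h'^{-1})\,|D(h')|\,\Chc_{\t h'}(\Psi)\,dh'\,.
\end{equation}
Here $\H'$ runs over the conjugacy classes of Cartan subgroups, $\A'$ is the split part of $\H'$, $D$ is the Weyl discriminant and $\zeta$ is the scalar $\Pi'(\wt{-1})$. The integrand does not depend on the lift $\t h'$ of $h'$.

The conjecture in \cite[section 6]{LP1} has two parts. The first is that the integrals in \eqref{transform} converge absolutely. The second is that
\begin{equation}\label{conj}
\Theta'_{\Pi'}=\Theta_{\Pi_1}\,,
\end{equation}
if $\Pi'$ occurs in Howe's correspondence, with maximal Howe quotient $\Pi_1$, and $\Theta_{\Pi'}$ is supported over $Z'\G'^0$, the product of the center and the Zariski identity component. The support condition is vacuous except for even orthogonal groups. The best result known to us is \cite[Theorem 1]{LP2}. It gives the character of the small theta lift on a Zariski open subset of $\G$, for unitary $\Pi'$ and pairs of type I in the stable range.

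Define representations of $\wt\G$ by
\[
\Lf_i(\Pi')=H_i(\G',\omega\otimes\Pi'^\vee)\qquad(i\geq0)\,,
\]
where $H_i$ is homology in the category of smooth representations. Then $\Lf_0(\Pi')=\Pi_1$, and the linear dual of $\Lf_i(\Pi')$ is the space $\Ext^i_{\wt{\G'}}(\omega,\Pi')$ introduced into the subject by Adams, Prasad and Savin, \cite{APS}.

\begin{thm}\label{main}
Let $(\G,\G')$ be any irreducible dual pair over $\F$ and let $\Pi'$ be any irreducible genuine representation of $\wt{\G'}$. The integrals in \eqref{transform} converge absolutely. The representations $\Lf_i(\Pi')$ are admissible and vanish for large $i$. If $\Theta_{\Pi'}$ is supported over $Z'\G'^0$, then
\[
\Theta'_{\Pi'}=\sum_{i\geq0}(-1)^i\,\Theta_{\Lf_i(\Pi')}
\]
as distributions on all of $\wt\G$.
\end{thm}

There is no condition on the ranks, on $p$, or on the unitarity or occurrence of $\Pi'$. Remark \ref{evenorth} explains what happens without the support condition. We deduce Theorem \ref{main} from a transfer of test functions. Call a semisimple element of $\G'$, in any component, \emph{regular} if the identity component of its centralizer is a torus, and let $\A'$ denote the split part of that torus.

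\begin{thm}\label{transfer}
For each $\Psi\in C_c^\infty(\wt\G)$ there is a genuine function $f_\Psi\in C_c^\infty(\wt{\G'})$ with the following properties.
\begin{enumerate}[(a)]
\item For every admissible genuine $\Pi'$, the $\Lf_i(\Pi')$ are admissible, almost all of them vanish, and
\[
\sum_i(-1)^i\Theta_{\Lf_i(\Pi')}(\Psi)=\tr\int_{\G'}f_\Psi(\t g')\,\Pi'^\vee(\t g')\,dg'\,.
\]
\item For every regular $h'\in\G'$,
\[
\int_{\A'\backslash\G'}f_\Psi(x^{-1}\,\wt{-1}\,\t h'\,x)\,dx=\Theta(\wt{-1})\Chc_{\t h'}(\Psi)\,.
\]
\end{enumerate}
\end{thm}

Thus \eqref{conj} holds exactly when the terms with $i>0$ cancel. Let $\V$ and $\V'$ be the defining modules of $\G$ and $\G'$, over a division algebra $\Df$.

\begin{thm}\label{original}
Let $n=\dim_\Df\V'$.
\begin{enumerate}[(a)]
\item Suppose that the pair is of type I and the Witt index of $\V$ is at least $n-1$, or that it is of type II and $\dim_\Df\V\geq 2n-1$. Then $\Lf_i(\Pi')=0$ for $i>0$. Hence \eqref{conj} holds for all irreducible genuine $\Pi'$ satisfying the support condition.
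\item For every other pair of type II, \eqref{conj} fails for a one-dimensional $\Pi'$ which occurs in Howe's correspondence.
\item For $(\G,\G')=(\Sp_8,\Og_{4,4})$ there is a $\Pi'$ which occurs in Howe's correspondence and satisfies the support condition, but for which $\Theta'_{\Pi'}$ is not the character of any admissible representation.
\end{enumerate}
\end{thm}

We do not determine the complete list of pairs of type I for which \eqref{conj} always holds, and we prove nothing in the real case.

The higher lifts have been studied without reference to $\Chc$. For type II and $\Df=\F$, Chen, Li, Long, Tang and Zou \cite[Theorem 1.10]{CLLTZ} proved that $\omega$ is projective over $\G'$ exactly in the range in (a). The Euler characteristic used in (b) is a case of a formula of \cite{APS}, and much finer information on lifts of type II is in \cite{CLLTZ,Dr}. What is new in (b) is the connection with \eqref{transform}. Likewise, we claim no novelty for the vanishing in (a) inside the stable range. Chen and Zou \cite[Proposition 5.1]{CZ} proved the vanishing of the higher lifts for non-quaternionic pairs of type I, when the cuspidal support of $\Pi'$ avoids two explicit characters. By Theorem \ref{main}, this gives further cases of \eqref{conj}.

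The principle that integrals of characters compute Euler characteristics goes back to Kazhdan's orthogonality conjecture, proved in \cite{SS,Be}; see also \cite{Pra,APS}. Our $f_\Psi$ is modeled on the Euler--Poincar\'e functions of Kottwitz \cite{Ko} and of Schneider and Stuhler \cite{SS}. The difficulty is that $\omega$ is not admissible for either member of the pair. We overcome it by quantizing a family of chain maps of the building of $\G'$, parametrized by $w\in\W$, which move simplices toward the places where $w$ is small. This is related to the descent on lattices used by Howe and Waldspurger, see \cite[chapter 5]{MVW}. A different correspondence of test functions, adapted to tempered characters in equal rank, is due to Gan, \cite{Ga}.

\section{\bf Symbols.}

\subsection{\bf Notation.}
Let $\fo\subseteq\F$ be the ring of integers, $\varpi$ a prime element, $q=|\varpi|^{-1}$, and $\chi$ a character of $\F$ of conductor $\fo$. Logarithms are to the base $q$. The spaces $\V$, $\V'$ are non-zero right $\Df$-spaces. In type I we have $\W=\Hom_\Df(\V',\V)$ and the moment map is $\tau_\g(w)=ww^*$. In type II we have $\W=\Hom_\Df(\V',\V)\oplus\Hom_\Df(\V,\V')$ and $\tau_\g(w',w'')=w'w''$. The map $\tau_\g$ is $\G'$-invariant. Put
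\[
\Nn=\tau_\g^{-1}(0)=\{w\in\W;\ \langle Yw,w\rangle=0\text{ for all }Y\in\g\}\,.
\]
Elements of $\wt\Sp(\W)$ act on $\W$ through their images in $\Sp(\W)$. Two of them commute if their images do, \cite[chapter 2, II.5]{MVW}.

The Heisenberg group acts on the space of $\omega$ by operators $\rho(v)$, $v\in\W$, with
\[
\rho(v)\rho(v')=\chi(\tfrac12\langle v,v'\rangle)\rho(v+v')\,,\qquad \omega(s)\rho(v)\omega(s)^{-1}=\rho(sv)\,.
\]
Give $\W$ the self-dual measure. The even distribution $T(s)$ on $\W$ used in \cite{LP1} is determined by $T(s)(\phi)=\tr(\rho(\phi)\omega(s))$ for $\phi\in\Ss(\W)$. If $\det(s-1)\ne0$, it is the function
\begin{equation}\label{gauss}
T(s)(w)=\Theta(s)\chi(\tfrac14\langle c(s)w,w\rangle)\,,\qquad c(s)=(s+1)(s-1)^{-1}\,.
\end{equation}
The representation $\omega$ of $\wt\Sp(\W)$ is admissible and $\Theta$ is locally integrable. See \cite[section 2]{LP2} and \cite{Th}.

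\subsection{\bf The Weyl calculus.}
Let $a$ be a function on $\W$ invariant under translation by some lattice. Then $a(w)=\int_\W\chi(\langle v,w\rangle)\hat a(v)\,dv$ for a compactly supported distribution $\hat a$, and we put $\Op(a)=\rho(\hat a)$. The map $\Op$ is linear, $\Op(1)=1$, and
\[
\omega(s)\Op(a)\omega(s)^{-1}=\Op(a\circ s^{-1})\,.
\]
Call a lattice $L\subseteq\W$ \emph{large} if its dual $L^\perp=\{v;\ \langle v,L\rangle\subseteq\fo\}$ satisfies $\langle L^\perp,L^\perp\rangle\subseteq2\fo$. In that case $\rho$ restricts to a representation of the compact abelian group $L^\perp$, and $\omega=\bigoplus_{w\in\W/L}\omega_w$. Here $\omega_w=\rho(w)\omega_0$ is the finite dimensional space on which $v\in L^\perp$ acts by $\chi(\langle v,w\rangle)$. If $a$ is $L$-invariant, then $\Op(a)$ acts on $\omega_w$ by the scalar $a(w)$. Therefore
\begin{equation}\label{mult}
\Op(a)\Op(a')=\Op(aa')\quad\text{if $a$ and $a'$ are invariant under a common large lattice.}
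\end{equation}

For $b\in\Ss(\W)$ the operator $\Op(b)$ has finite rank. Write $b_t(w)=b(t^{-1}w)$ for $t\in\F^\times$. The function $T(\wt{-1})$ is the constant $\Theta(\wt{-1})$, and the twisted convolution of $\hat b$ with the constant $1$ is $w\mapsto b(w/2)$. Hence
\begin{equation}\label{traceT}
\tr\big(\Op(b)\,\omega(\wt{-1}\,s)\big)=\Theta(\wt{-1})\,T(s)(b_2)\,.
\end{equation}
This is a locally constant function of $s$.

\subsection{\bf Two vanishing lemmas.}
Fix $\Psi\in C_c^\infty(\wt\G)$.

\begin{lem}\label{van1}
If $b\in\Ss(\W)$ vanishes on $\Nn$, then $\Op(b_t)\omega(\Psi)=0$ for large $|t|$.
\end{lem}
\begin{proof}
Fix a large lattice $L$ and let $E=\Op(1_L)$. For large $|t|$ the function $b_t$ is $L$-invariant. The projection onto $\omega_w$ is $\rho(w)E\rho(-w)$. So it suffices to show that $E\rho(-w)\omega(\Psi)=0$ for $w=tw_1$, $w_1\in\supp b$.

By compactness there is a finite subset of $\g$ which contains, for each $w_1\in\supp b$, an element $Y$ with $\chi(\frac12\langle Yw_1,w_1\rangle)\ne1$. Let $k=\exp(t^{-2}Y)\in\wt\G$ and let $v=w-k^{-1}w=t^{-1}Yw_1+O(|t|^{-3})$. For large $|t|$, uniformly in $w_1$, we have $\omega(k)\omega(\Psi)=\omega(\Psi)$, $E\omega(k)=E$, $v\in L^\perp$ and $\chi(\frac12\langle v,w\rangle)=\chi(\frac12\langle Yw_1,w_1\rangle)\neq1$. The claim now follows from
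\[
E\rho(-w)\omega(\Psi)=E\rho(-w)\omega(k)\omega(\Psi)=E\rho(v-w)\omega(\Psi)
=\chi(\tfrac12\langle v,w\rangle)\,E\rho(-w)\omega(\Psi)\,.\qedhere
\]
\end{proof}

For $\gamma\in\wt{\G'}$ define the closed cone
\[
\Zz=\{w\in\Nn;\ g\gamma w=w\text{ for some }g\in\supp\Psi\}\,.
\]

\begin{lem}\label{van2}
If $b\in\Ss(\W)$ vanishes on $\Zz$, then there are a neighborhood $O$ of $\gamma$ in $\wt\Sp(\W)$ and a number $t_0$ such that
\[
\tr\big(\Op(b_t)\omega(\Psi)\omega(s)\big)=0\qquad(s\in O,\ |t|\geq t_0)\,.
\]
\end{lem}
\begin{proof}
By compactness we can choose a compact $O$ and write $b$ as a linear combination of indicator functions of open compact sets $B$ of two kinds. Either $B\cap\Nn=\emptyset$, or $gsB\cap B=\emptyset$ for all $g\in\supp\Psi$ and $s\in O$. Lemma \ref{van1} disposes of the first kind. For the second kind and large $|t|$, the sets $tB$ and $tgsB$ are all invariant under one large lattice. By \eqref{mult}, $E=\Op(1_{tB})$ is then an idempotent and $E\omega(gs)E=E\Op(1_{tgsB})\omega(gs)=0$. Hence $\tr(E\omega(gs))=0$.
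\end{proof}

\section{\bf The distribution $\Chc_{\t h'}$ as a trace.}\label{chcsection}

\subsection{\bf The null cone.}
The following lemma is a variant of the transversality lemmas in \cite[sections 2.6 and 2.7]{LP1}.

\begin{lem}\label{cochar}
Let $\gamma\in\G'$ be semisimple, let $w\in\Nn$, and suppose that $g\gamma w=w$ for some $g\in\G$. Then there is a cocharacter $\lambda:\F^\times\to\G'$, commuting with $\gamma$, such that $\lambda(t)w=tw$.
\end{lem}
\begin{proof}
In type I the subspace $U=w^*(\V)\subseteq\V'$ is isotropic and $\gamma$-stable, and $\ker w=U^\perp$. Choose a $\gamma$-stable complement to $U^\perp$. The usual correction by a linear map into $U$ commutes with $\gamma$ and turns it into a $\gamma$-stable isotropic complement $U'$. Let $\lambda(t)$ act by $t$ on $U$, by $t^{-1}$ on $U'$ and trivially on $(U+U')^\perp$.

In type II the subspace $U=w''(\V)\subseteq\ker w'$ is $\gamma$-stable. Let $\lambda(t)$ act by $t$ on $U$ and by $t^{-1}$ on a $\gamma$-stable complement.
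\end{proof}

\subsection{\bf Cut-off functions.}
Fix a regular $h'\in\G'$ and put $\gamma=\wt{-1}\,\t h'$. We have $\A'=(\F^\times)^k$ for some $k\geq0$, and an orthogonal decomposition
\[
\W=\W_0\oplus\bigoplus_{j=1}^k(\X_j\oplus\Y_j)\,,\qquad w=w_0+\sum_j(u_j+v_j)\,,
\]
where $a\in\A'$ acts trivially on $\W_0$, by $a_j$ on $\X_j\ne0$ and by $a_j^{-1}$ on $\Y_j$. The centralizer of $\A'$ in $\Sp(\W)$ is $\A''=\Sp(\W_0)\times\prod_j\GL_\F(\X_j)$. Let $\A''^c$ be its dense open subset where $\det(s-1)\ne0$, and let $\W_{\A'}$ be the set where all $u_j$ and $v_j$ are non-zero.

We recall the definitions of \cite[section 4.3]{LP1}. For $\Phi\in C_c^\infty(\wt{\A''^c})$ put $T(\Phi)=\int\Phi(s)T(s)\,ds$. The absolutely convergent integral
\[
\Chc(\Phi)=\int_{\A'\backslash\W_{\A'}}T(\Phi)(w)\,d(\A'w)
\]
defines a measure on $\wt{\A''^c}$, which is extended by zero to $\wt{\A''}$. Its pullback under $g\mapsto g\t h'$ is $\Chc_{\t h'}$. Pullbacks may be computed by smoothing in local coordinates, \cite[Corollary A.18 and Theorem A.19]{LP1}. Use coordinates $(g,s)\mapsto gs$, with $g\in\wt\G$ and $s$ in a transversal through $\t h'$. This gives
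\begin{equation}\label{pullback}
\Chc_{\t h'}(\Psi)=\lim_{j\to\infty}\Chc(\Psi*\Phi_j)\,,\qquad
\Psi*\Phi(s)=\int_{\wt\G}\Psi(g)\Phi(g^{-1}s)\,dg\,,
\end{equation}
for a sequence $\Phi_j\in C_c^\infty(\wt{\A''})$ of functions of integral $1$ whose supports shrink to $\t h'$. For $h'\notin Z'\G'^0$, a case not considered in \cite{LP1}, we take \eqref{pullback} as the definition. The proof below shows that the limit exists and is the same for all such sequences.

Let $\Gamma=(\varpi^\Zb)^k\subseteq\A'$, with the counting measure. It is discrete and cocompact in the centralizer of $\gamma$ in $\G'$. Choose norms with values in $|\F|$ on $\W_0$, $\X_j$, $\Y_j$, and let $\|w\|$ be the maximum of the norms of the components. For $\epsilon\in q^\Zb$ the set
\[
\Omega=\{w;\ \|w_0\|\leq\epsilon,\ \|u_j\|\,\|v_j\|\leq\epsilon^2\text{ for all }j\}
\]
is open, closed and $\Gamma$-invariant. For $w\in\Zz$ the cocharacter of Lemma \ref{cochar} takes values in $\A'$. So $w_0=0$, and for each $j$ either $u_j=0$ or $v_j=0$. Thus
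\begin{equation}\label{ZinOmega}
\Zz\subseteq t\Omega\qquad(t\in\F^\times)\,.
\end{equation}
Call $b\in\Ss(\W)$ a \emph{cut-off function} if $\sum_{\lambda\in\Gamma}b(\lambda w)=1_\Omega(w)$ for all $w\in\W_{\A'}$. An example is the indicator function of the set where $\|w_0\|\leq\epsilon$, $\|u_j\|=\epsilon$ and $\|v_j\|\leq\epsilon$ for all $j$.

\begin{pro}\label{chctrace}
For any cut-off function $b$ and all large $|t|$,
\[
\tr\big(\Op(b_t)\omega(\Psi)\omega(\gamma)\big)=\vol(\A'/\Gamma)\,\Theta(\wt{-1})\Chc_{\t h'}(\Psi)\,.
\]
\end{pro}
\begin{proof}
Put $\kappa_t(s)=T(s)(b_{2t})$ for $s\in\wt{\A''}$. By \eqref{traceT} this function is locally constant. On $\wt{\A''^c}$ the function \eqref{gauss} is bounded and $\Gamma$-invariant in $w$, so
\begin{equation}\label{kappa}
\kappa_t(s)=\int_{\Gamma\backslash(2t\Omega\cap\W_{\A'})}T(s)(w)\,dw\,.
\end{equation}
By density, $\kappa_t$ depends only on the set $2t\Omega$ and not on $b$.

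We first show that
\begin{equation}\label{weak}
\kappa_t\to\vol(\A'/\Gamma)\Chc\quad\text{as distributions on $\wt{\A''}$, when $|t|\to\infty$.}
\end{equation}
On $\wt{\A''^c}$ this follows from \eqref{kappa} by dominated convergence. It remains to see that $\kappa_t$ converges on all of $\wt{\A''}$ to a measure for which $\{\det(s-1)=0\}$ is a null set. Taking for $b$ the example above, we may treat the factors of $\A''$ separately. On $\wt\Sp(\W_0)$, \eqref{traceT} shows that the limit is the locally integrable function $\Theta(\wt{-1}\,s)/\Theta(\wt{-1})$.

On $\wt\GL(\X_j)$ use the fundamental domain $\|u\|=1$ in \eqref{kappa} and integrate over $v$. We get
\[
\kappa_t(s)=C\,\Theta(s)\int_{\|u\|=1}\delta_t(c(s)u)\,du\,,
\]
where $C$ is a constant and $\delta_t$ is the Haar probability density of a lattice in $\X_j$ that shrinks to $0$. Replace $u$ by $(s-1)u$. If $\|(s+1)u\|<1$, then $\|(s-1)u\|=1$ is equivalent to $\|2u\|=1$. So for large $|t|$,
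\[
\kappa_t(s)=C\,\Theta(s)\,|\det(s-1)_{\X_j}|\int_{\|2u\|=1}\delta_t(su+u)\,du\,.
\]
The factor $\Theta(s)|\det(s-1)_{\X_j}|$ extends to a character of $\wt\GL(\X_j)$, \cite[section 4.2]{LP1}, so this formula holds for all $s$. The limit is a locally constant function times an integral, over $\|2u\|=1$, of Haar measures on the affine spaces $\{s\in\End(\X_j);\ su=-u\}$. The polynomial $\det(s-1)$ is not identically zero on any of these spaces, because they contain $-1$. This proves \eqref{weak}.

Next, $\kappa_t(s)-\kappa_{\varpi t}(s)=T(s)(b'_{2t})$ with $b'=b\,1_{\W\setminus\varpi\Omega}$, and $b'$ vanishes on $\Zz$ by \eqref{ZinOmega}. By Lemma \ref{van2} and \eqref{traceT}, the locally constant function $s\mapsto\int\Psi(g)\kappa_t(gs)\,dg$ is therefore independent of $t$, for large $|t|$, on a fixed neighborhood of $\t h'$. On a smaller neighborhood it equals a constant $K$. If $\Phi$ is supported there and has integral $1$, then \eqref{weak} gives $\vol(\A'/\Gamma)\Chc(\Psi*\Phi)=K$. Now use \eqref{pullback} and \eqref{traceT}.
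\end{proof}

\section{\bf Families of chain maps on the building.}

\subsection{\bf The space of norms.}
Extend $|\cdot|$ to $\Df$. We use the following standard facts on the space of ultrametric $\Df$-norms on $\V'$, which is the extended building of $\GL_\Df(\V')$, see \cite{GI,BT}. Any two norms $x,y$ have a common orthogonal basis $(e_i)$. The formula $d(x,y)^2=\sum_i(\log x(e_i)-\log y(e_i))^2$ defines a CAT(0) metric, and the $\log x(e_i)$ are affine along the geodesic from $x$ to $y$. The group $\GL_\Df(\V')$ acts properly and cocompactly. There is an invariant locally finite triangulation whose simplices are the chains of lattices $M_0\supsetneq\dots\supsetneq M_i\supseteq M_0\varpi_\Df$. We pass to its barycentric subdivision. Then the simplices carry invariant orientations and are fixed pointwise by their stabilizers.

In type II let $\Bb$ be this space. In type I let $\Bb$ be the fixed set of the isometric simplicial involution that sends a norm to its dual with respect to the form on $\V'$. This is a non-empty convex subcomplex, on which $\G'$ acts properly.

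The action is also cocompact. Indeed, a self-dual norm $x$ has an orthogonal basis with $1\leq x(e_i)<q$, and then the Gram matrix of this basis and its inverse are uniformly bounded. The map from bases to invertible Gram matrices is open, its image is closed, and its fibers are the $\G'$-orbits. So these bases lie in a compact set modulo $\G'$.

Fix a norm on $\V$. For $x\in\Bb$ let $\nu_w(x)\in[-\infty,\infty)$ be the logarithm of the operator norm of $w$, or of the larger of the operator norms of $w'$ and $w''$. In the coordinates $\log x(e_i)$ it is a maximum of functions of the form $\pm\log x(e_i)+\text{const}$. Hence $\nu_w$ is convex and $1$-Lipschitz for $w\ne0$. Moreover
\[
\nu_{g'w}(g'x)=\nu_w(x)\,,\qquad\nu_{tw}=\nu_w+\log|t|\qquad(g'\in\G',\ t\in\F^\times)\,,
\]
and there is an integer $\ell\geq0$ such that
\begin{equation}\label{ell}
\nu_{gw}\leq\nu_w+\ell\qquad(g\in\supp\Psi)\,.
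\end{equation}
Let $\Sigma$ be the set of simplices of $\Bb$, let $\delta$ bound their diameters, and let $(C,\partial)$ be the complex of finite chains with coefficients in $\C$. For $\sigma\in\Sigma$ and $R\in\Zb$ put
\[
\nu_w(\sigma)=\max_{x\in\sigma}\nu_w(x)\,,\qquad L(\sigma,R)=\{w;\ \nu_w(\sigma)\leq R\}\,.
\]
The set $L(\sigma,R)$ is a lattice in $\W$.

\subsection{\bf Convex carriers.}
Let $\Lambda\subseteq\G'$ be a closed subgroup, acting continuously on a second countable, locally compact, totally disconnected space $S$. A \emph{family} over $S$ consists of linear maps $A(w):C\to C$, $w\in S$, of a fixed degree, such that $A(\lambda w)\lambda=\lambda A(w)$ for $\lambda\in\Lambda$, and $w\mapsto A(w)\tau$ is locally constant for each $\tau\in\Sigma$. We write $A(w)\tau=\sum_\sigma A_{\sigma\tau}(w)\sigma$. A \emph{chain family} is a family of chain maps preserving the augmentation.

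A \emph{gauge} is a continuous $\Lambda$-invariant function $\varphi(w,x,y)$ from $S\times\Bb\times\Bb$ to $\R$ which is $1$-Lipschitz in $x$ and in $y$, and convex in $y$. We say that $\varphi\leq c$ \emph{on} $A$ if $\varphi(w,x,y)\leq c$ whenever $A_{\sigma\tau}(w)\ne0$, $x\in\tau$ and $y\in\sigma$. The next lemma is a version of the acyclic carrier theorem.

\begin{lem}\label{carrier}
There is a constant $c_0\geq0$, depending only on $\Bb$, such that the following holds for any gauge $\varphi$.
\begin{enumerate}[(i)]
\item If for every $(w,x)$ there is $y$ with $\varphi(w,x,y)\leq0$, then there is a chain family on which $\varphi\leq c_0$.
\item If $\varphi\leq c$ on two chain families $A$ and $A'$, then $A-A'=\partial J+J\partial$ for a family $J$ of degree one on which $\varphi\leq c+c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $Y(w,\tau,c)=\{y;\ \varphi(w,x,y)\leq c\text{ for all }x\in\tau\}$ is convex, hence empty or contractible. So a reduced cycle supported in it bounds in the union of the closed simplices that meet it, and this union lies in $Y(w,\tau,c+\delta)$. Also $Y(w,\tau',c)\subseteq Y(w,\tau,c+\delta)$ if $\tau'$ is a face of $\tau$.

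We construct $A(w)\tau$, respectively $J(w)\tau$, by induction on $\dim\tau$. In (i), for a vertex $\tau$, take a vertex within distance $\delta$ of the given point $y$. In all other cases we have to find a chain whose boundary is $A(w)\partial\tau$, respectively $(A-A'-J\partial)(w)\tau$. This is a reduced cycle, locally constant in $w$, and supported in $Y(w,\tau,c')$ for a constant $c'$ supplied by the induction. A solution at $w$, supported in $Y(w,\tau,c'+\delta)$, is also a solution at all nearby $w'$, supported in $Y(w',\tau,c'+\delta+1)$.

A partition of $S$ into open sets now gives a locally constant solution. Average it over the compact stabilizer of $\tau$ in $\Lambda$, and extend it to the orbit of $\tau$ by equivariance. The constant grows by at most $2\delta+1$ in each dimension.
\end{proof}

\subsection{\bf A family which contracts along the null cone.}\label{contract}
Fix an integer $N_0\geq2c_0+\delta+1$ and put $N=N_0+\ell$. Let $\vartheta(w)=\frac12\log\|\tau_\g(w)\|$, for some norm on $\g$. Take $\Lambda=\G'$ and $S=(\W\setminus0)/\varpi^\Zb$. For $d_0>0$ consider the gauge
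\[
\varphi(w,x,y)=\max\big\{d(x,y)-d_0,\ \ \nu_w(y)-\max\big(\nu_w(x)-N-c_0,\ \vartheta(w)+d_0\big)\big\}\,.
\]
The pairs $(w,x)$ for which $\varphi(w,x,y)<0$ for some $y$ form an open $\G'$-invariant set, which grows with $d_0$. Every pair belongs to it eventually. For $w\notin\Nn$ take $y=x$. For $w\in\Nn$, Lemma \ref{cochar} with $\gamma=1$ and $g=1$ shows that $\nu_w$ is unbounded below. Since $\G'$ acts cocompactly on $S\times\Bb$, one value of $d_0$ works for all pairs.

Lemma \ref{carrier}(i) gives a chain family $P$ on which $\varphi\leq c_0$. Lemma \ref{carrier}(ii), with the gauge $d(x,y)$, gives a family $Q$, on which $d$ is bounded, such that $P=1+\partial Q+Q\partial$. For $r\in\Zb$ define $\G'$-equivariant families over all of $\W$ by
\[
Q^r(w)\tau=\begin{cases}Q(w)\tau&\text{if }\nu_w(\tau)>r\,,\\0&\text{otherwise,}\end{cases}
\qquad P^r=1+\partial Q^r+Q^r\partial\,.
\]
Then $P^r$ is a chain family, $Q^r(w)=Q^0(\varpi^rw)$ and $P^r(w)=P^0(\varpi^rw)$. Also
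\begin{equation}\label{agree}
P^r(w)\tau=P(w)\tau\quad\text{if $\nu_w>r$ everywhere on $\tau$.}
\end{equation}
Choose an integer $\Delta\geq\delta$ such that $d\leq\Delta$ on $P$, $Q$ and all $P^r$, $Q^r$. Call a pair $(\sigma,\tau)$ \emph{close} if $d\leq\Delta$ on $\sigma\times\tau$. There are finitely many close pairs modulo $\G'$. For $w\in\Nn$, $x\in\tau$ and $y\in\sigma$ we have
\begin{align}
P_{\sigma\tau}(w)\ne0\ &\Longrightarrow\ \nu_w(y)\leq\nu_w(x)-N\qquad(w\ne0)\,,\label{contr1}\\
P^r_{\sigma\tau}(w)\ne0\ &\Longrightarrow\ \nu_w(y)\leq\max(\nu_w(x)-N,\ r+\Delta)\,.\label{contr2}
\end{align}
The first holds because $\vartheta(w)=-\infty$. The second follows from the first, from \eqref{agree} and from the Lipschitz property of $\nu_w$.

\section{\bf The function $f_\Psi$ and its traces.}

Each of the functions $Q^0_{\sigma\tau}$, $P^0_{\sigma\tau}$ is locally constant on $\W$ and, outside a compact set, invariant under multiplication by $\varpi^{-1}$. So it is invariant under translation by a lattice. We may therefore fix $r$ so large that, for every close pair, the functions $Q^r_{\sigma\tau}$, $P^r_{\sigma\tau}$, $1_{L(\sigma,R)}$ and $1_{L(\tau,R)}$, $R\geq r$, are invariant under a common large lattice. Define operators on $C\otimes\omega$ by
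\[
\mathbf P(\tau\otimes\xi)=\sum_\sigma\sigma\otimes\Op(P^r_{\sigma\tau})\xi\,,\qquad
\mathbf Q(\tau\otimes\xi)=\sum_\sigma\sigma\otimes\Op(Q^r_{\sigma\tau})\xi\,.
\]
They commute with $\wt{\G'}$, and $\mathbf P=1+\partial\mathbf Q+\mathbf Q\partial$ by the linearity of $\Op$. Hence $U=\mathbf P\circ(1\otimes\omega(\Psi))$ is a chain map, equivariantly homotopic to $1\otimes\omega(\Psi)$. Its entries are $U_{\sigma\tau}=\Op(P^r_{\sigma\tau})\omega(\Psi)$.

For $R\geq r$ let $E_{\sigma,R}=\Op(1_{L(\sigma,R)})$. These are projections of finite rank, whose images increase with $R$ and exhaust $\omega$.

\begin{lem}\label{lower}
There is $R_0>r$ such that $U_{\sigma\tau}$ maps $E_{\tau,R}\,\omega$ into $E_{\sigma,R-1}\,\omega$ for all $\sigma,\tau$ and all $R\geq R_0$.
\end{lem}
\begin{proof}
By equivariance it is enough to treat one close pair. By \eqref{ell}, $\omega(\Psi)$ maps $E_{\tau,R}\,\omega$ into $E_{\tau,R+\ell}\,\omega$. For large $R$, \eqref{mult} and \eqref{agree} give
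\[
(1-E_{\sigma,R-1})\Op(P^r_{\sigma\tau})E_{\tau,R+\ell}=\Op(b_t)\,,\qquad t=\varpi^{-R},\quad
b=1_{L(\tau,\ell)\setminus L(\sigma,-1)}\,P_{\sigma\tau}\,.
\]
By \eqref{contr1} the function $b\in\Ss(\W)$ vanishes on $\Nn$. Apply Lemma \ref{van1}.
\end{proof}

Let $\G'_\sigma$ be the stabilizer of $\sigma$. For $R\geq R_0$ define
\begin{equation}\label{f}
f_\Psi(\t g')=\sum_{\sigma\in\G'\backslash\Sigma}\frac{(-1)^{\dim\sigma}}{\vol\G'_\sigma}\,
\tr\Big(\Op\big(1_{L(\sigma,R)}P^r_{\sigma,g'\sigma}\big)\,\omega(\Psi)\,\omega(\t g')\Big)\,.
\end{equation}
The trace here is that of $U_{\sigma,g'\sigma}\,\omega(\t g')$ on $E_{\sigma,R}\,\omega$. By Lemma \ref{lower}, this operator maps $E_{\sigma,R}\,\omega$ into $E_{\sigma,R-1}\,\omega$. Therefore \emph{$f_\Psi$ does not depend on $R$}. It is genuine and locally constant. It has compact support, because the term of $\sigma$ vanishes unless $(\sigma,g'\sigma)$ is close.

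\begin{proof}[Proof of Theorem \ref{transfer}(a)]
Since $\Bb$ is contractible and the $\G'_\sigma$ are open and compact, $C\otimes\omega\otimes\Pi'^\vee$ is a projective resolution of the $\G'$-module $\omega\otimes\Pi'^\vee$. So $\Lf_i(\Pi')$ is the homology of the bounded complex of coinvariants
\[
\Dd=(C\otimes\omega\otimes\Pi'^\vee)_{\G'}=\bigoplus_{\sigma\in\G'\backslash\Sigma}(\omega\otimes\Pi'^\vee)^{\G'_\sigma}\,,
\]
and $U$ induces the action of $\Psi$ on it. The graded subspaces
\[
\Dd(R)=\bigoplus_{\sigma\in\G'\backslash\Sigma}(E_{\sigma,R}\,\omega\otimes\Pi'^\vee)^{\G'_\sigma}
\]
are finite dimensional and exhaust $\Dd$, and $U\Dd(R)\subseteq\Dd(R-1)$ for $R\geq R_0$. The Fitting decomposition therefore splits $\Dd$ into two subcomplexes: $\Dd'$, where $U$ is locally nilpotent, and $\Dd''\subseteq\Dd(R_0)$, where $U$ is invertible.

If $\Psi$ is the idempotent of an open compact subgroup $K$, it follows that $\Lf_i(\Pi')^K=H_i(\Dd'')$. Thus $\Lf_i(\Pi')$ is admissible. An arbitrary $\Psi$ then acts on $H_i(\Dd')$ by a locally nilpotent operator of finite rank, whose trace is zero. The Hopf trace formula for $\Dd''$ gives
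\[
\sum_i(-1)^i\Theta_{\Lf_i(\Pi')}(\Psi)=\sum_i(-1)^i\tr(U|_{\Dd''_i})=\sum_i(-1)^i\tr(U|_{\Dd_i(R)})\,.
\]
In the coinvariants we have $g'^{-1}\sigma\otimes U_{g'^{-1}\sigma,\sigma}\,\xi=\sigma\otimes U_{\sigma,g'\sigma}\,g'\xi$ for $\xi\in\omega\otimes\Pi'^\vee$. So the diagonal block of $U$ at $\sigma$ is the restriction of
\[
\frac1{\vol\G'_\sigma}\int_{\G'}U_{\sigma,g'\sigma}\,\omega(\t g')\otimes\Pi'^\vee(\t g')\,dg'\,.
\]
This operator maps $E_{\sigma,R}\,\omega\otimes\Pi'^\vee$ into its $\G'_\sigma$-invariants, so its trace may be computed on the whole tensor product. Comparison with \eqref{f} finishes the proof.
\end{proof}

\section{\bf The orbital integrals of $f_\Psi$.}

We return to the notation of section \ref{chcsection}. The group $\Gamma$ is discrete and torsion free, so it acts freely on $\Sigma$. For every $c$,
\begin{equation}\label{tube}
\{x\in\Bb;\ d(x,\gamma x)\leq c\}\quad\text{is convex, and compact modulo }\Gamma\,.
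\end{equation}
Convexity holds in any CAT(0) space. For compactness write $x=g'x_0$ with $x_0$ in a fixed compact set. Then $g'^{-1}\gamma g'$ stays in a compact set. The conjugacy class of $\gamma$ is closed, so $g'$ stays in a compact set modulo the centralizer of $\gamma$.

\subsection{\bf Lefschetz functions.}
From now on $\Lambda=\Gamma$, and we fix representatives for $\Gamma\backslash\Sigma$. Let $S\subseteq\W$ be closed and $\Gamma$-invariant. For functions in $\Ss(S)=C_c^\infty(S)$ write $b\equiv b'$ if $b-b'$ is a sum of functions $a-a\circ\lambda$, with $a\in\Ss(S)$ and $\lambda\in\Gamma$. Let $A$ be a family of degree zero over $S$ such that $A_{\sigma\sigma}\ne0$ for only finitely many $\Gamma$-orbits of simplices. Put
\[
\Lef(A)=\sum_{\sigma\in\Gamma\backslash\Sigma}(-1)^{\dim\sigma}\,1_{L(\sigma,0)}\,A_{\sigma\sigma}\in\Ss(S)\,.
\]
By \eqref{tube} this applies to the families $P^j\gamma$, $j\in\Zb$, whose entries are $P^j_{\sigma,\gamma\tau}$.

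\begin{lem}\label{homotopy}
Let $J$ be a family of degree one over $S$. Consider the pairs $(\sigma,\tau)$ in which $\tau$ is a face of $\sigma$. Suppose that $J_{\sigma\tau}\ne0$ for only finitely many $\Gamma$-orbits of such pairs, and that for them $J_{\sigma\tau}(w)\ne0$ and $\nu_w(\tau)\leq0$ imply $\nu_w(\sigma)\leq0$. Then $\Lef(\partial J+J\partial)\equiv0$.
\end{lem}
\begin{proof}
Let $[\sigma:\tau]$ be the incidence number. The term $[\sigma:\tau]J_{\sigma\tau}$ occurs in $(\partial J)_{\tau\tau}$ and in $(J\partial)_{\sigma\sigma}$. Hence
\[
\Lef(\partial J+J\partial)\equiv\sum_{(\sigma,\tau)\bmod\Gamma}(-1)^{\dim\tau}[\sigma:\tau]\,J_{\sigma\tau}\,\big(1_{L(\tau,0)}-1_{L(\sigma,0)}\big)\,.
\]
Since $L(\sigma,0)\subseteq L(\tau,0)$, every term vanishes by assumption.
\end{proof}

Let $m=N_0+\Delta$ and $A=P^{-m}\gamma$.

\begin{pro}\label{lefschetz}
For a suitable $\epsilon$ there are a cut-off function $b$ and a function $b'\in\Ss(\W)$ vanishing on $\Zz$ such that $\Lef(A)\equiv b+b'$.
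\end{pro}
\begin{proof}
We shall construct a chain family $A'$ over $\Omega$ whose Lefschetz function is a cut-off function, and then deform $A$ to $A'$ over $\Zz$.

Let $\Tt$ be a non-empty set of the form \eqref{tube}, let $o\in\Tt$, and put $e(x)=d(x,\Tt)$. The function $e$ is convex, $1$-Lipschitz, and invariant under $\Gamma$ and $\gamma$. Choose $C_1$ with $|\nu_w(o)-\log\|w\||\leq C_1$ for $w\ne0$, and then $\epsilon$ with $\log\epsilon\leq-N_0-C_1$. Write $\nu^+_w=\max(\nu_w,0)$. For $0<\eta\leq1$ and $M\geq\Delta$ consider the following gauge over $\Omega$:
\[
\varphi(w,x,y)=\max\Big\{\nu_w(y)-\nu_w^+(x)+N_0,\ \ \tfrac12\big(e(y)-e(x)+\eta\,d(y,\gamma x)\big)-M\Big\}\,.
\]

\emph{Step 1. For suitable $\eta$ and $M$, every $(w,x)\in\Omega\times\Bb$ admits $y\in\Tt$ with $\varphi(w,x,y)\leq0$.}
Below, the constants $C_i$ are independent of $w$ and $x$. After a translation by $\Gamma$ we may assume that $d(x,o)\leq e(x)+C_2$. Let $a=\lceil d(x,o)+2C_1+N_0\rceil$. For each $j$, at most one of $u_j$, $v_j$ has norm greater than $\epsilon$. We can shrink it to norm $\epsilon$ by an element of $\Gamma$ without making the norm of the other exceed $\epsilon$. Stopping after at most $a$ steps in each coordinate, we find $\lambda\in\Gamma\simeq\Zb^k$, with coordinates at most $a$ in absolute value, such that
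\[
\|\lambda^{-1}w\|\leq\max(q^{-a}\|w\|,\epsilon)\,.
\]
The point $y=\lambda o\in\Tt$ satisfies $\nu_w(y)=\nu_{\lambda^{-1}w}(o)\leq\nu^+_w(x)-N_0$. Also
\[
d(y,\gamma x)\leq d(\lambda o,o)+d(o,\gamma o)+d(o,x)\leq C_3(e(x)+1)
\]
for some $C_3\geq1$. Take $\eta=1/C_3$ and $M=\Delta+1$.

By Lemma \ref{carrier}(i), applied to the gauge $\max(\varphi,e(y))$, there is a chain family $A'$ over $\Omega$ on which $\varphi\leq c_0$ and $e(y)\leq c_0$. Let $b$ be $\Lef(A')$, extended by zero to $\W$.

\emph{Step 2. The function $b$ is a cut-off function.}
Let $w\in\Omega\cap\W_{\A'}$ and let $\Bb_w$ be the subcomplex of simplices with $\nu_w(\sigma)\leq0$. It is not empty, since $\|\lambda^{-1}w\|\leq\epsilon$ for some $\lambda\in\Gamma$. We have
\[
\sum_{\lambda\in\Gamma}b(\lambda w)=\sum_{\sigma\subseteq\Bb_w}(-1)^{\dim\sigma}A'_{\sigma\sigma}(w)\,.
\]
The map $A'(w)$ sends the chains of $\Bb_w$ to chains supported in the convex set
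\[
Y=\{y;\ \nu_w(y)\leq c_0-N_0,\ e(y)\leq c_0\}\,.
\]
This set is compact, because $\|\lambda^{-1}w\|\to\infty$ as $\lambda\to\infty$ in $\Gamma$. Every simplex meeting $Y$ lies in $\Bb_w$. Thus $A'(w)$ is an endomorphism of finite rank of the chain complex of $\Bb_w$. It preserves the augmentation and induces zero on reduced homology. By the Hopf trace formula the sum above equals $1$.

\emph{Step 3. Comparison over $\Zz$.}
Recall that $\Zz\subseteq\Omega$. For $w\in\Zz$ we have $\gamma^{-1}w=gw$ with $g\in\supp\Psi$, so $\nu_w(\gamma x)\leq\nu_w(x)+\ell$ by \eqref{ell}. If $A_{\sigma\tau}(w)\ne0$, $x\in\tau$ and $y\in\sigma$, then \eqref{contr2} and the choice of $\Delta$ give
\[
\nu_w(y)\leq\nu_w^+(x)-N_0\,,\qquad d(y,\gamma x)\leq\Delta\,,\qquad e(y)\leq e(x)+\Delta\,.
\]
So $\varphi\leq0$ on the restriction of $A$ to $\Zz$. By Lemma \ref{carrier}(ii), $A-A'=\partial J+J\partial$ over $\Zz$, with $\varphi\leq2c_0$ on $J$.

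Suppose that $J_{\sigma\tau}(w)\ne0$ for a face $\tau$ of $\sigma$. Taking $y=x\in\tau$ in the second term of $\varphi$, we get $\eta\,d(x,\gamma x)\leq2M+4c_0$. By \eqref{tube} there are finitely many orbits of such pairs. If moreover $\nu_w(\tau)\leq0$, the first term of $\varphi$ gives $\nu_w(\sigma)\leq2c_0-N_0\leq0$. Lemma \ref{homotopy} shows that $\Lef(A)|_\Zz\equiv b|_\Zz$. The restriction map $\Ss(\W)\to\Ss(\Zz)$ is surjective, and the proposition follows.
\end{proof}

\subsection{\bf The character formula.}

\begin{proof}[Proof of Theorem \ref{transfer}(b)]
For $a\in\Ss(\W)$ put $I_t(a)=\tr(\Op(a_t)\omega(\Psi)\omega(\gamma))$. The lifts of $\Gamma$ commute with $\wt\G$ and with $\gamma$, so $I_t(a)=0$ if $a\equiv0$. Unfolding \eqref{f} we find, for every $R\geq R_0$ and $t=\varpi^{-R}$,
\begin{align*}
\int_{\Gamma\backslash\G'}f_\Psi(x^{-1}\gamma x)\,dx
&=\sum_{\sigma\in\Gamma\backslash\Sigma}(-1)^{\dim\sigma}
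\tr\Big(\Op\big(1_{L(\sigma,R)}P^r_{\sigma,\gamma\sigma}\big)\omega(\Psi)\omega(\gamma)\Big)\\
&=I_t\big(\Lef(P^{r-R}\gamma)\big)\,.
\end{align*}
Let $R\geq r+m$. Then $P^{r-R}\gamma-A=\partial J+J\partial$ with $J=(Q^{r-R}-Q^{-m})\gamma$. If $J_{\sigma\tau}(w)\ne0$, then $(\sigma,\gamma\tau)$ is close and $\nu_w(\gamma\tau)\leq-m$, whence $\nu_w(\sigma)\leq0$. By \eqref{tube}, Lemma \ref{homotopy} applies. Together with Proposition \ref{lefschetz} it gives
\[
\int_{\Gamma\backslash\G'}f_\Psi(x^{-1}\gamma x)\,dx=I_t(b)+I_t(b')\,,
\]
where $b$ and $b'$ do not depend on $R$. For large $R$ the second term vanishes by Lemma \ref{van2}, and the first equals $\vol(\A'/\Gamma)\Theta(\wt{-1})\Chc_{\t h'}(\Psi)$ by Proposition \ref{chctrace}. Divide by $\vol(\A'/\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The character $\Theta_{\Pi'}$ is a locally integrable function. This theorem of Harish-Chandra was extended to covering groups in \cite{Li} and to disconnected groups in \cite{Cl}. (The cover of an orthogonal group has a genuine character, so \cite{Cl} applies to it.) By Theorem \ref{transfer}(a),
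\[
\sum_i(-1)^i\Theta_{\Lf_i(\Pi')}(\Psi)=\int_{\G'}f_\Psi(\t g')\Theta_{\Pi'}(\t g'^{-1})\,dg'
=\zeta^{-1}\int_{\G'}f_\Psi(\wt{-1}\,\t g')\Theta_{\Pi'}(\t g'^{-1})\,dg'\,,
\]
with absolutely convergent integrals. Apply the Weyl integration formula to the part of the last integral over $Z'\G'^0$. By Theorem \ref{transfer}(b), the inner integral of $f_\Psi(\wt{-1}\,\cdot)$ over $\H'\backslash\G'$ is $\Theta(\wt{-1})\Chc_{\t h'}(\Psi)/\vol(\H'/\A')$. We obtain exactly \eqref{transform}, and Fubini's theorem shows that its integrals converge absolutely. Under the support condition, the rest of $\G'$ contributes nothing.
\end{proof}

\begin{rem}\label{evenorth}
Let $\G'$ be an even orthogonal group and let $\Pi'$ be arbitrary. The proof shows that $\Theta'_{\Pi'}$ is the mean of the alternating sums attached to $\Pi'$ and to $\Pi'\otimes\det$. Theorem \ref{transfer}(b) also covers the regular elements of determinant $-1$. So the support condition disappears once the terms of the Weyl integration formula for that component are added to \eqref{transform}.
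\end{rem}

\section{\bf The conjecture in its original form.}

We write $\ind$ for compact induction. We use Shapiro's lemma freely, together with the fact that coinvariants, twisted or not, under a unipotent group form an exact functor.

\subsection{\bf Vanishing of the higher lifts.}
Call a smooth $\G'$-module $M$ \emph{flat} if $H_i(\G',M\otimes\pi)=0$ for all $i>0$ and all smooth $\pi$. The tensor product of a flat module with any smooth module is flat. Let $r$ now be the Witt index of $\V$ in type I, and $\dim_\Df\V$ in type II. The mixed model shows that the restriction of $\omega$ to $\wt{\G'}$ is the tensor product of $\Ss(\V'^r)$, with the geometric action, and a smooth genuine representation. So Theorem \ref{original}(a) follows from Theorem \ref{main} and the next proposition.

\begin{pro}\label{flat}
The $\G'$-module $\Ss(\V'^r)$ is flat if $r\geq n-1$ in type I, and if $r\geq2n-1$ in type II.
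\end{pro}
\begin{proof}
We use induction on $n$, for all $\Df$ at once. We may assume that $\G'$ is not compact and that $r$ has the smallest permitted value, so $r\geq1$. Let $\G_r$ be the isometry group of the split space of dimension $2r$ that forms a dual pair with $\G'$, or $\GL_r(\Df)$ in type II. Through the Schr\"odinger model, $\wt\G_r$ acts smoothly on
\[
\Hh=H_i(\G',\Ss(\V'^r)\otimes\pi)\,,\qquad i>0\,.
\]
Let $\N\subseteq\G_r$ be the unipotent radical of the stabilizer of the first coordinate line. In type II it acts by the substitutions $v_j\mapsto v_j+v_1z_j$, $j\geq2$.

\emph{The group $\N$ acts trivially on $\Hh$.} If $\G_r$ is $\Og_{1,1}$ or $\GL_1(\Df)$, then $\N=1$. Otherwise $\N$ contains a long root subgroup $Z$, which acts on $\Ss(\V'^r)$ by multiplication operators. In type I, the character of $Z$ at a point $(v_1,\dots,v_r)$ is given by $(v_1,v_1)'$, or by $(v_1,v_2)'$ if $\V'$ is symplectic. In type II we first take the Fourier transform in $v_2$, so that $v_2\in\V'^*$, and the character is given by $v_2(v_1)$.

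By Witt's theorem, the twisted coinvariants of $\Ss(\V'^r)$ for a non-trivial character of $Z$ are either zero or, up to a character, $\ind_{\G''}^{\G'}\Ss(\V'^{r'})$. Here $\G''$ is the group of the same kind as $\G'$ on a subspace of dimension $n'$. In the three cases, $(n',r')$ equals $(n-1,r-1)$, $(n-2,r-2)$ and $(n-1,r-2)$ respectively. By induction $\Ss(\V'^{r'})$ is flat over $\G''$. So all non-trivial twisted coinvariants of $\Hh$ vanish, and $Z$ acts trivially on $\Hh$.

If $r=1$, then $\N=Z$. In the remaining cases the conjugates of $Z$ generate a subgroup of $\G_r$ containing $\N$, by \cite{Ti}. Hence each element of the canonical lift of $\N$ acts by $\pm1$. Since every element of $\N$ is a square, the action is trivial.

\emph{The dilation $\mathsf d\phi(v_1,v_2,\dots)=\phi(\varpi v_1,v_2,\dots)$ acts trivially on $\Hh$.} Let $v\in\V'$ be non-zero, and isotropic in type I. Put $\V'_v=v^\perp/v\Df$ in type I and $\V'_v=\V'/v\Df$ in type II. Kudla's filtration, \cite{Ku}, \cite[chapter 3]{MVW}, \cite{Mi}, gives an exact sequence of $\G'$-modules
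\[
0\to\ind_{\G'_v}^{\G'}\Ss\big((\V'_v)^{r-1}\big)\to\Ss(\V'^r)_\N\to\Ss(\V'^{r-1})\to0\,,
\]
up to a character in the inducing data. The last map is restriction to $v_1=0$. The stabilizer $\G'_v$ is an extension of the group of $\V'_v$ by a unipotent group that acts trivially on $\V'_v$. So the first term is flat by induction. Therefore restriction to $v_1=0$ embeds $\Hh=\Hh_\N$ into $H_i(\G',\Ss(\V'^{r-1})\otimes\pi)$. This restriction is not changed by $\mathsf d$, which proves the claim.

Finally, the Fourier transform identifies $\Ss(\V'^r)$ with a character twist of $\Ss((\V'^*)^r)$, and turns $\mathsf d$ into $q^{\dim_\F\V'}\mathsf d^{-1}$. The preceding argument applies to $\V'^*$ as well. Hence $\mathsf d$ acts on $\Hh$ both by $1$ and by $q^{\dim_\F\V'}$, and $\Hh=0$.
\end{proof}

\subsection{\bf Counterexamples of type II.}
Write $\EP(H,M)=\sum_i(-1)^i\dim H_i(H,M)$. In the two remaining proofs we twist by genuine characters, so that all representations are representations of $\G$ or $\G'$, and $\G'$ acts geometrically in the Schr\"odinger model. Let $e_I$ be the idempotent of an Iwahori subgroup $I\subseteq\G$. Theorem \ref{main} gives
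\begin{equation}\label{iwahori}
\Theta'_{\Pi'}(e_I)=\sum_i(-1)^i\dim\Lf_i(\Pi')^I\,,
\end{equation}
whereas \eqref{conj} would give $\dim\Pi_1^I$.

\begin{proof}[Proof of Theorem \ref{original}(b)]
Let $r=\dim_\Df\V\leq2n-2$, and filter $\omega=\Ss(\Hom_\Df(\V,\V'))$ by rank. The group $I$ has $\binom rj$ orbits on the Grassmannian of subspaces of codimension $j$ in $\V$. Therefore the $I$-invariants in the piece of rank $j$ form $\binom rj$ copies of $\ind_{S_j}^{\G'}\C$. Here $S_j=(I_j\times\GL_{n-j}(\Df))\N_j$, where $I_j$ is an Iwahori subgroup of $\GL_j(\Df)$ and $\N_j$ is the unipotent radical of the stabilizer of a $j$-dimensional subspace of $\V'$.

Let $\Pi'$ be an unramified character. Each copy contributes to \eqref{iwahori} the Euler characteristic of $\GL_{n-j}(\Df)$ with coefficients in an unramified character. This is $1$ for $j=n$. It is $0$ for $j<n$, because the center is then non-compact. So $\Theta'_{\Pi'}(e_I)=\binom rn$.

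Now take $j=\lfloor r/2\rfloor$ and $\Pi'=|\det_\F|^j$. Integration over the subspaces $\Hom_\Df(\V/U,\V')$, for $U$ of codimension $j$, is a $\G$-map from $\omega$ to the smooth sections of an unramified line bundle on the Grassmannian. It transforms under $\G'$ by $\Pi'$. It is onto, as one sees by using functions that vanish on the maps of rank less than $j$. Hence $\Pi'$ occurs and $\dim\Pi_1^I\geq\binom rj$. Since $n>\lceil r/2\rceil$, we have $\binom rj>\binom rn$.
\end{proof}

\subsection{\bf A counterexample of type I.}
Let $\G=\Sp_8$ and $\G'=\Og_{4,4}$. The \emph{exponents} of a representation of a split special orthogonal group are the characters in its normalized Jacquet module for the standard Borel subgroup. Only characters $\prod|t_i|^{\lambda_i}$ with real $\lambda_i$ will appear, and we denote them by $\lambda$. The simple roots of $\SO_{4,4}$ are $e_1-e_2$, $e_2-e_3$ and $e_3\pm e_4$, and its trivial representation has the exponent $(-3,-2,-1,0)$. The theory of $\GL_2$ gives the following rule. If $\lambda$ is an exponent and $\langle\lambda,\alpha^\vee\rangle\ne\pm1$ for a simple root $\alpha$, then $s_\alpha\lambda$ is an exponent of the same representation.

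\begin{lem}\label{three}
There is an irreducible representation $\pi$ of $\SO_{4,4}$ whose exponents, counted with multiplicity, are
\[
(-1,0,1,2)\,,\qquad(-1,0,-2,-1)\,,\qquad(-1,-2,0,-1)\,.
\]
It is not stable under conjugation by $\Og_{4,4}$.
\end{lem}
\begin{proof}
Consider the representation normalized-induced from the character $|\det|^{1/2}$ of the Siegel Levi subgroup $\GL_4$. By the geometric lemma it has eight exponents. They are the three above, $\mu=(-2,-1,-1,0)$ twice, and
\begin{equation}\label{others}
(-1,-2,-1,0)\,,\qquad(-2,-1,0,-1)\,,\qquad(-2,-1,0,1)\,.
\end{equation}
Let $\pi$ be the constituent with the exponent $(-1,0,1,2)$. By the rule above it has the three exponents in the statement. The outer automorphism changes the sign of the last coordinate, and $(-1,0,1,-2)$ is not among the eight. So $\pi$ is not stable.

The spherical constituent has the antidominant exponent $\mu$ and is stable, hence it differs from $\pi$. An irreducible representation of $\GL_3$ with the exponent $(-2,-1,-1)$ has it twice, and also has $(-1,-2,-1)$. One with the exponent $(-1,-1,0)$ also has $(-1,0,-1)$. Together with stability, this shows that the spherical constituent accounts for both copies of $\mu$ and for all of \eqref{others}. So $\pi$ has no further exponents.
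\end{proof}

\begin{proof}[Proof of Theorem \ref{original}(c)]
Define $\Pi'$ by $\Pi'^\vee=\ind_{\SO_{4,4}}^{\Og_{4,4}}\pi$. It is irreducible and isomorphic to $\Pi'\otimes\det$, so its character is supported on $\SO_{4,4}$. By the conservation relation, \cite{SZ}, the ranks of the first symplectic groups for which $\Pi'$ and $\Pi'\otimes\det$ occur add up to $\dim\V'=8$. Hence $\Pi'$ occurs for $\Sp_8$.

Let $\N$ be the unipotent radical of the Siegel parabolic subgroup of $\Sp_8$. For any admissible $\Pi$ we have $\Pi^I\simeq(\Pi_\N)^{I\cap\GL_4}$, \cite{Bo}. The module $\omega_\N$ is the space of test functions on the set of quadruples in $\V'^4$ that span an isotropic subspace. Filter it by the dimension $j$ of the span. As before, the $(I\cap\GL_4)$-invariants in the $j$-th piece form $\binom4j$ copies of $\ind_{S_j}^{\G'}\C$, where now $S_j=(I_j\times\Og_{4-j,4-j})\N_j$. This group is unimodular, so \eqref{iwahori} becomes
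\[
\Theta'_{\Pi'}(e_I)=\sum_{j=0}^4\binom4j a_j\,,\qquad a_j=\EP\big(\Og_{4-j,4-j},\,(\Pi'^\vee_{\N_j})^{I_j}\big)\,.
\]
The number $a_4$ counts the exponents of $\Pi'^\vee$, so $a_4=6$. For $j<4$, Shapiro's lemma gives $a_j=\EP(\SO_{4-j,4-j},(\pi_{\N_j})^{I_j})$. The exponents of this module come from those of $\pi$ by deleting the first $j$ coordinates. We have $a_3=0$, since $\SO_{1,1}=\F^\times$.

For $j\leq2$ we use Casselman's computation of the cohomology of a split semisimple group, \cite[chapter X, section 4]{BW}. An irreducible representation with a real exponent $\lambda$ has no homology unless $\lambda$ is conjugate to the half sum of the positive roots. In that case it is a generalized Steinberg representation. Its homology is then one-dimensional, in the degree equal to the number of positive roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle=1$.

For $j=0$ no exponent is conjugate to $(3,2,1,0)$, so $a_0=0$. For $j=1$ the exponents are $(0,1,2)$, $(0,-2,-1)$ and $(-2,0,-1)$. By the rule above they belong to one irreducible representation. Its homology lies in degree one, so $a_1=-1$. For $j=2$ the exponents are $(1,2)$, $(-2,-1)$ and $(0,-1)$. Only the last is conjugate to $(1,0)$, and it gives homology in degree one, so $a_2=-1$. Altogether
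\[
\Theta'_{\Pi'}(e_I)=-4-6+6=-4\,.
\]
The character of an admissible representation takes a non-negative value at $e_I$, so $\Theta'_{\Pi'}$ is not such a character.
\end{proof}

\end{document}
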